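\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace}
\title{Borcea's variance inequality in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
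We study the problems of Sendov and Borcea for products of distances to $n$
points of $\R^d$. For every $d\ge3$, the planar constant $1$ fails when $n=4$
and for all large $n$. Nevertheless, the best constant tends to $1$ as
$n\to\infty$, at a power rate. The reason is a rigidity theorem: a ball can
contain many of the points and no critical point only if all the points are
extremely close to one plane.
\end{abstract}
\maketitle

\section{Introduction}

Several long-standing questions about the zeros and critical points of complex
polynomials were answered in 2026.
\begin{itemize}
\item Sendov's conjecture was proved by Mazur \cite{Maz26}; see also Tao's
account \cite{Tao26}.
\item Borcea's $2$-variance conjecture was proved by Zhang \cite{Zha26a} and
by Bouthat and Fallat \cite{BF26}. An \cite{An26} strengthened it, and reports
that Zhang has since settled the conjecture for every exponent $p\ge1$.
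\item Schmeisser's conjecture was proved by Zhang \cite{Zha26b}.
\end{itemize}
These proofs split the derivative into linear factors, which is possible only
in the plane. The statements, however, concern equilibria of equal logarithmic
charges, and make sense in any dimension. This raises a basic question:
\begin{center}
\emph{do these theorems belong to complex analysis or to potential theory?}
\end{center}

Let $Z=(z_1,\ldots,z_n)$ be a list of $n\ge2$ points of $\R^d$, called
\emph{zeros}, and put
\[
 \Psi(x)=\sum_{j=1}^n\log|x-z_j|,\qquad
 \nabla\Psi(x)=\sum_{j=1}^n\frac{x-z_j}{|x-z_j|^2}.
\]
A \emph{critical point} is a point $x\notin Z$ with $\nabla\Psi(x)=0$, or a
point that occurs more than once in $Z$. For $Z\subset\C$ we have
$\Psi=\log|P|$ with $P(w)=\prod_j(w-z_j)$, and the critical points are the zeros
of $P'$. As in \cite{KPPSS11}, the spread of the zeros is measured by
\[
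 \sigma_p(Z)=\min_{x\in\R^d}\Bigl(\frac1n\sum_{j=1}^n|z_j-x|^p\Bigr)^{1/p},
 \qquad
 \sigma_\infty(Z)=\min_{x\in\R^d}\max_j|z_j-x|.
\]

\begin{problem}
Find the least constant $K_p(n,d)$ such that, for all lists $Z$ of $n$ points
of $\R^d$, every zero lies within $K_p(n,d)\,\sigma_p(Z)$ of a critical point.
\end{problem}

The case $p=\infty$ is Sendov's problem, and $K_p$ is nonincreasing in $p$.
The following facts are known.
\begin{itemize}
\item $K_p(n,2)=1$ for $2\le p\le\infty$, by \cite{Zha26a,BF26}. The first
asymptotically sharp bound was $K_\infty(n,2)\le2^{1/n}$ \cite{BRS85}.
\item In every dimension, the critical points lie in $\conv Z$, since
$\nabla\Psi(x)=0$ expresses $x$ as a weighted mean of the zeros. Products of
distances and their Gauss--Lucas theory go back to Sz.-Nagy \cite{SzN49}; see
also \cite{Goo76}.
\end{itemize}
We know of no earlier Sendov-type theorem for $d\ge3$. Our main result shows
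that the exact inequality is special to the plane, while its asymptotic form
holds in every dimension.

\begin{thm}\label{thm:main}
Let $d\ge3$. Then $K_\infty(4,d)>1$, and for all $n\ge n_0(d)$,
\begin{equation}\label{eq:main}
 1+\frac1{5n}\le K_\infty(n,d)\le K_2(n,d)\le1+n^{-1/(9d)}.
\end{equation}
In particular, $K_p(n,d)\to1$ as $n\to\infty$ for $2\le p\le\infty$.
\end{thm}

The upper bound comes from a description of the balls that contain no critical
point. Such a ball may contain a fixed proportion of the zeros, as $w^n-1$
shows. The next theorem says that all examples of this kind come from complex
polynomials.

\begin{thm}\label{thm:rigid}
Let $d\ge3$, $n\ge n_0(d)$ and $\delta=n^{-1/(8d)}$. Suppose that
\begin{equation}\label{eq:normal}
 \max_j|z_j|\le n,\qquad 0\in\conv Z,\qquad
 \text{no critical point satisfies }|x|<1.
\end{equation}
Then at least one of the following holds.
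\begin{enumerate}
\item At most $C_d\,n\delta^2\log^4n$ zeros satisfy $|z_j|<1-2\delta$.
\item All zeros lie within $2\exp(-n^{1/(2d)})$ of a plane $\Pi\cong\C$ through
$0$, and the polynomial whose zeros are their orthogonal projections to $\Pi$
has no critical point in $|w|\le1-3\delta$.
\end{enumerate}
\end{thm}

Schmeisser's inequality transfers to $\R^d$ in the same way.

\begin{cor}\label{cor:hull}
If $d\ge3$ and $n\ge n_0(d)$, then every point of $\conv Z$ lies within
$(1+n^{-1/(9d)})\,\sigma_\infty(Z)$ of a critical point.
\end{cor}

The two rates in \eqref{eq:main} do not match. We prove no upper bound for
$p=1$, and none that is uniform in $d$. The planar theorems are used as inputs
and are not improved; in particular, An's H\"older-dual conjecture \cite{An26}
is not addressed.

\medskip
\noindent\textbf{Sketch of the proof.}
Let $\eps$ measure the distance from $Z$ to the nearest plane. On every
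two-dimensional subspace, the Hessian of $\Psi$ has trace at least
$n^{-C}\eps^2$. We use this fact twice.

In a ball without critical points, each zero is joined to the boundary by its
own component of a sublevel set of $\Psi$. If many of these channels pass
through one small ball, then $\Psi$ is extremely flat along a surface, and so
$\eps$ is extremely small.

For such $\eps$, the critical point equation reduces to
$P'(w)/P(w)+G(w,\bar w)=0$, where $G$ is small but not holomorphic.
Rouch\'e's theorem does not suffice, because $P'/P$ may be far smaller than $G$
on a large set. We replace it by a Jensen inequality on circles, on which
$\bar w$ is a holomorphic function of $w$.

The lower bounds come from explicit configurations in $\R^3$. In each, one zero
is placed on the axis of one or two regular polygons, slightly below the height
at which a critical point appears on that axis.

\medskip
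\noindent\textbf{Organization of the paper.}
Section~\ref{sec:notation} fixes the notation and states the planar inputs.
Section~\ref{sec:basic} contains four elementary lemmas.
Sections~\ref{sec:count} and \ref{sec:near} treat the two ranges of $\eps$.
The counterexamples are in Section~\ref{sec:examples}, and the proofs are
assembled in Section~\ref{sec:end}. No step uses a computer.

\medskip
\noindent\textbf{Sources of the ideas.}
The nonnegativity of the traces above is the $2$-plurisubharmonicity of
$\log|x|$; see Harvey and Lawson \cite{HL13}. Combining integral geometry with
Jensen's formula on lines is a device of Donnelly and Fefferman \cite{DF88}.
The identity in \eqref{eq:converse} adapts \cite[Proposition~4.1]{KPPSS11}, and
the choice of a zero in the proof of Corollary~\ref{cor:hull} is the one made in
\cite{Zha26b}. Standard facts of planar potential theory can be found in
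\cite{Ahl73,Ran95}.

\section{Reduction and notation}\label{sec:notation}

We use two planar results.

\begin{thm}[\cite{Zha26a,BF26} and \cite{Zha26b}]\label{thm:planar}
Let $P$ be a complex polynomial of degree at least two, with list of zeros $Z$.
Every zero lies within $\sigma_2(Z)$ of a zero of $P'$. Every point of $\conv Z$
lies within $\sigma_\infty(Z)$ of a zero of $P'$.
\end{thm}

To bound the distance from a point of $\conv Z$ to the critical set, we move the
point to $0$ and rescale so that this distance is $1$. As we shall see in
Section~\ref{sec:end}, only configurations satisfying \eqref{eq:normal} then
matter. We call them \emph{normalized}. The zeros of a normalized configuration
in the open unit ball are simple.

\medskip
\noindent\textbf{Notation.}
The dimension $d\ge3$ is fixed, and $n$ is large in terms of $d$ unless stated
otherwise. The letters $c,C$ denote positive constants that depend only on $d$.
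\begin{itemize}[leftmargin=*]
\item $B(x,r)\subset\R^d$ and $D(w,r)\subset\C$ are open balls and disks, and
$B=B(0,1)$.
\item $\delta=n^{-1/(8d)}$.
\item $k$ is the number of zeros in $B(0,1-2\delta)$.
\item $\eps=\min_\Pi\max_j\dist(z_j,\Pi)$, over all affine two-dimensional
planes $\Pi$.
\item $L=\log^+(1/\eps)$, with $L=\infty$ if $\eps=0$.
\item $\Psi''$ is the Hessian of $\Psi$, and $\Psi=-\infty$ on $Z$.
\end{itemize}

\section{Sublevel sets and the Hessian}\label{sec:basic}

\begin{lem}\label{lem:one}
A component $U$ of $\{\Psi<t\}$ that contains no critical point contains exactly
one zero. Consequently, every $Z$ with $n\ge2$ has a critical point.
\end{lem}

\begin{proof}
A trajectory of $-\nabla\Psi$ starting in $U$ stays in a compact subset of $U$.
Outside small balls about the zeros, $|\nabla\Psi|$ is bounded below on that
subset. The trajectory therefore enters one of these balls, and then tends to
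its centre. Thus $U$ is a disjoint union of open basins, one for each zero in
$U$. Since $U$ is connected, there is exactly one. For the last assertion, take
$t$ so large that one component contains all the zeros.
\end{proof}

\begin{lem}\label{lem:sep}
In a normalized configuration, a zero $z_i$ with $|z_i|\le1-\delta/4$ is at
distance at least $n^{-3}$ from every other zero.
\end{lem}

\begin{proof}
Put $s=n^{-3}$ and $Q(\rho)=\prod_j(\rho-|z_j-z_i|)$. Let $A$ be the maximum of
$|Q|$ on $[-s,\delta/8]$. Markov's inequality gives $|Q'|\le16n^2A/\delta$ on
this interval. Since $Q(0)=0$, we have $|Q|<A$ on $[-s,0]$. Hence
$A=|Q(\rho_0)|$ for some $\rho_0\in(0,\delta/8]$.

By the triangle inequality, $\Psi\ge\log A$ on the sphere $|x-z_i|=\rho_0$,
whereas $\Psi\le\log|Q(-s)|<\log A$ for $|x-z_i|\le s$. The component of
$\{\Psi<\log A\}$ at $z_i$ therefore lies in $B$ and contains $B(z_i,s)$.
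Apply Lemma~\ref{lem:one}.
\end{proof}

\begin{lem}\label{lem:hess}
Let $Z$ be normalized, and take any Cartesian coordinates
$x=(\xi,h)\in\R^2\times\R^{d-2}$. Suppose that $\nabla_h\Psi=0$ on a smooth
graph $h=h(\xi)$ contained in $B(0,2)\setminus Z$. Then
$\varphi(\xi)=\Psi(\xi,h(\xi))$ satisfies $\|\varphi''\|\ge n^{-5}\eps^2$ at
every point.
\end{lem}

\begin{proof}
With $u_j=(x-z_j)/|x-z_j|$, we have
\begin{equation}\label{eq:hess}
 \Psi''(x)=\sum_j\frac{I-2u_ju_j^{\top}}{|x-z_j|^2}.
\end{equation}
Let $T$ be the tangent space of the graph at $x$. The trace of
\eqref{eq:hess} on $T$ equals
\[
 2\sum_j\frac{\dist(z_j,x+T)^2}{|x-z_j|^4}\ge\frac{2\eps^2}{(n+2)^4}.
\]
So some unit vector $\tilde v=(v,h'(\xi)v)\in T$ has
$\Psi''[\tilde v,\tilde v]\ge n^{-5}\eps^2$. Since $\nabla_h\Psi=0$ on the
graph, $\varphi''[v,v]=\Psi''[\tilde v,\tilde v]$. Finally, $|v|\le1$.
\end{proof}

\begin{lem}\label{lem:field}
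Let $a$ be a zero, and suppose that $B(a,3t)$ contains no critical point.
Divide the zeros into $N$ \emph{near} zeros, including all those in $B(a,3t)$,
and the remaining \emph{far} zeros. Put
$E(x)=\sum_{\mathrm{far}}(x-z_j)/|x-z_j|^2$. For every unit vector $e$, there is
a point $x$ with
\[
 |x-a|\le2t,\qquad e\cdot E(x)\le\frac{CN\log n}{t}.
\]
\end{lem}

\begin{proof}
For the near zeros, put $r_j=|z_j-a|$. Remove from $[t,2t]$ the intervals
$|\rho-r_j|<t/(4N)$. What remains has length at least $t/2$, and the integral of
$\sum_j|\rho-r_j|^{-1}$ over it is at most $2N\log(5N)$. Hence, on some sphere
$|x-a|=\rho\in[t,2t]$, the near zeros contribute a vector of length at most
$CN\log n/t$ to $\nabla\Psi$.

Inside this sphere, $\nabla\Psi$ does not vanish and has index $+1$ at each
zero. So $\nabla\Psi/|\nabla\Psi|$ has positive degree on the sphere, and takes
the value $-e$ at some point $x$. This point has the required property.
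\end{proof}

\section{Counting zeros by sublevel channels}\label{sec:count}

In this section $Z$ is normalized, $k\ge1$ and $\eps>0$.

\begin{lem}\label{lem:channels}
Each zero $z_i\in B$ lies in a component $U_i\subset B$ of a set
$\{\Psi<t_i\}$ such that $\sup_{U_i}|x|=1$. The sets $U_i$ are pairwise
disjoint.
\end{lem}

\begin{proof}
Let $U_i(t)$ be the component of $\{\Psi<t\}$ at $z_i$. Let $t_i$ be the
supremum of all $t$ with $U_i(t)\subset B$, and put
$U_i=U_i(t_i)=\bigcup_{t<t_i}U_i(t)\subset B$.

Suppose that $\overline{U_i}\subset B$. Then $\nabla\Psi\ne0$ on
$\partial U_i$, so $\Psi>t_i$ on the boundary of a thin neighbourhood of
$\overline{U_i}$. This gives $U_i(t)\subset B$ for some $t>t_i$, which is
impossible.

If $U_i$ meets $U_j$ and $t_i\le t_j$, then $U_i\subset U_j$. Lemma~\ref{lem:one}
then gives $i=j$.
\end{proof}

We call the sets $U_i$ \emph{channels}. Put $\ell(x)=\dist(x,Z)$, so that
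$\ell\le2$ on $B$.

\begin{lem}\label{lem:local}
There is $c_0=c_0(d)>0$ with the following property. If $x_0\in B$ and
$\ell=\ell(x_0)\ge n^{-2}$, then at most $C(L+\log n)$ channels meet
$B(x_0,c_0\ell)$.
\end{lem}

\begin{proof}
Put $M=\sum_j|x_0-z_j|^{-2}\le n^5$, and work with the variable $y$ and the
function
\[
 \psi(y)=\frac{\Psi(x_0+\ell y)-\Psi(x_0)}{\ell^2M}.
\]
By \eqref{eq:hess}, $\psi$ extends holomorphically to the ball $|y|<1/4$ of
$\C^d$, and its second and third derivatives are bounded by $C$ for
$|y|\le1/8$. Moreover, $\psi''(0)=I-2A$, where $A$ is positive semidefinite with
trace $1$. At most two eigenvalues of $A$ exceed $1/3$. We can therefore choose
Cartesian coordinates $y=(\xi,h)\in\R^2\times\R^{d-2}$ in which
\[
 \psi_{hh}(0)\ge\tfrac13I,\qquad\psi_{\xi h}(0)=0.
\]
We shall choose constants $c_1\gg c_2\gg c_0$, in this order. Let $N$ be the
number of channels that meet $|y|<c_0$.

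\step{Step 1. A large gradient.}
Suppose that $|\nabla\psi(0)|\ge C_1c_0$, where $C_1$ is four times the bound
for $\|\psi''\|$. Then
$|\nabla\psi-\nabla\psi(0)|\le|\nabla\psi(0)|/2$ for $|y|\le2c_0$. Let $e$ be the
direction of $\nabla\psi(0)$. The segment from any point of $|y|<c_0$ to
$-2c_0e$ makes an angle of at most $\pi/6$ with $-e$, so $\psi$ decreases along
it. All $N$ channels therefore contain $-2c_0e$, and $N\le1$. From now on we
assume that $|\nabla\psi(0)|<C_1c_0$.

\step{Step 2. Reduction to a surface.}
For complex $|\xi|\le c_1$, the map
$h\mapsto h-\psi_{hh}(0)^{-1}\nabla_h\psi(\xi,h)$ is a contraction of the complex
ball $|h|\le c_1/2$. Indeed, its derivative is $O(c_1)$, and its value at $0$ is
$O(c_0+c_1^2)$. The fixed point $h(\xi)$ is holomorphic, and is real for real
$\xi$. The function $\varphi(\xi)=\psi(\xi,h(\xi))$ has first and second
derivatives bounded by $C$ for complex $|\xi|\le c_1/2$. For real $\xi$,
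Lemma~\ref{lem:hess} gives
\begin{equation}\label{eq:lower}
 \|\varphi''(\xi)\|\ge n^{-10}\eps^2.
\end{equation}

Let $\Delta$ be the real disk $|\xi|\le c_2$, and put
$V_i=\{\xi\in\Delta:(\xi,h(\xi))\in U_i\}$. These sets are disjoint and
relatively open, and $\varphi$ is constant on the relative boundary of each.
We claim that, for each of our $N$ channels, $V_i$ contains a curve from
$|\xi|\le c_0$ to $|\xi|=c_2$.

Take a path in $U_i$ from $|y|<c_0$ to $z_i$. Stop it when it first reaches the
boundary of the cylinder $\Delta\times\{|h|\le c_1\}$. On this cylinder
$\psi_{hh}\ge I/4$. Hence $\psi$ decreases along each segment from $(\xi,h)$ to
$(\xi,h(\xi))$, and the projection of the path lies in $V_i$. This proves the
claim if the path stops on $|\xi|=c_2$.

If the path stops on $|h|=c_1$, then $\psi\ge\varphi(\xi)+c_1^2/32$ at its
endpoint. The oscillation of $\varphi$ on $\Delta$ is at most
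$Cc_2<c_1^2/32$. Thus $V_i=\Delta$, and the claim holds in this case too.

\step{Step 3. Random lines.}
Choose $\xi\in\Delta$ and a unit vector $e\in\R^2$ uniformly and independently.
Let $N(\xi,e)$ be the number of sets $V_i$ that meet the chord
$\Delta\cap(\xi+\R e)$. Each curve from Step~2 meets this chord with probability
at least $c$. Therefore $\mathbb E\,N(\xi,e)\ge cN$.

At most two sets $V_i$ contain an endpoint of the chord. Every other one that
meets the chord contains an open interval at whose ends $\varphi$ takes equal
values. Two applications of Rolle's theorem show that
$s\mapsto\varphi''(\xi+se)[e,e]$ has at least $N(\xi,e)-3$ zeros in
$[-2c_2,2c_2]$. This function is holomorphic and bounded by $C$ for
$|s|\le c_1/4$. Jensen's formula gives
\[
 N(\xi,e)\le3+C\log\frac{C}{|\varphi''(\xi)[e,e]|}.
\]
For a quadratic form $Q$ on $\R^2$, the function $Q[e,e]$ is a trigonometric
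polynomial of degree two. Its Mahler measure is comparable to its largest
coefficient, so the mean of $\log|Q[e,e]|$ is at least $\log\|Q\|-C$. Taking
expectations and using \eqref{eq:lower}, we obtain $N\le C(L+\log n)$.
\end{proof}

\begin{prop}\label{prop:count}
We have $k\le C\delta^{-1}n^{1-1/d}(L+\log n)$.
\end{prop}

\begin{proof}
By Vitali's lemma, the set $\{x\in B:\ell(x)\ge n^{-2}\}$ is covered by balls
$B_\nu=B(x_\nu,c_0\ell_\nu)$ centred in it, where $\ell_\nu=\ell(x_\nu)$, such
that the concentric balls of one fifth the radius are disjoint.

Consider the indices with $t<\ell_\nu\le2t$. By volume, there are at most
$Ct^{-d}$ of them. There are also at most $Cn$, since each centre lies within
$2t$ of a zero. Summing over dyadic $t$ gives
\[
 \sum_\nu\ell_\nu\le C\sum_t t\min\{n,t^{-d}\}\le Cn^{1-1/d}.
\]

If $|z_i|<1-2\delta$, then $|x|$ takes every value in $[1-2\delta,1)$ on $U_i$.
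The points within $n^{-2}$ of $Z$ account for a set of values of measure at most
$2/n\le\delta$. So the balls $B_\nu$ that meet $U_i$ have diameters summing to
at least $\delta$. Summing over these $k$ channels and using
Lemma~\ref{lem:local}, we get $k\delta\le C(L+\log n)\sum_\nu\ell_\nu$.
\end{proof}

\section{Configurations near a plane}\label{sec:near}

In this section $Z$ is normalized and
\begin{equation}\label{eq:thin}
 n^{1/(2d)}=\delta^{-4}\le L<\infty.
\end{equation}
Thus $\eps$ is smaller than any fixed negative power of $n$. Since
$0\in\conv Z$, an optimal plane passes within $\eps$ of $0$. Translate it to pass
through $0$, and identify it with $\C$. Then
$z_j=(w_j,h_j)\in\C\times\R^{d-2}$ with $|h_j|\le2\eps$. Put
\begin{gather*}
 P(w)=\prod_j(w-w_j),\qquad f=P'/P,\qquad \eta=n^{17}\eps^2,\\
 D=D(0,1-\delta),\qquad A=\{\omega\in D:|f(\omega)|\le\eta\}.
\end{gather*}
For $\omega\in D$, define
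\[
 \ell_\omega=\min\bigl\{\delta/2,\ \min_j|\omega-w_j|\bigr\},\qquad
 \tau_\omega=\ell_\omega/50.
\]
By Lemma~\ref{lem:sep},
\begin{equation}\label{eq:sep}
 |w_i|\le1-\delta/2,\ j\ne i\quad\Longrightarrow\quad|w_i-w_j|\ge n^{-3}/2.
\end{equation}
If $\ell_\omega<n^{-5}$, this gives $|f(\omega)|\ge n^5-4n^4>\eta$. Hence
$\ell_\omega\ge n^{-5}$ on $A$.

\subsection{The reduced equation}

\begin{lem}\label{lem:reduce}
Let $\omega\in A$. There is a holomorphic function $G(w,\tilde w)$ on the bidisk
$|w-\omega|\le5\tau_\omega$, $|\tilde w-\bar\omega|\le5\tau_\omega$, with
$|G|\le\eta/2$, such that
\[
 F(w)=f(w)+G(w,\bar w)
\]
has no zero in $D(\omega,5\tau_\omega)$. The real differential of $F$ has norm
at least $n^{-5}\eps^2$ throughout this disk.
\end{lem}

\begin{proof}
For $h\in\C^{d-2}$ with $|h|\le4\eps$, put
\[
 s_j=(w-w_j)(\tilde w-\bar w_j)+(h-h_j)\cdot(h-h_j),
\]
where the dot product is bilinear. On the bidisk, $s_j/|\omega-w_j|^2$ lies
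within $1/4$ of $1$. Hence $\sum_j|s_j|^{-1}\le\frac53|\sum_js_j^{-1}|$, and the
map
\[
 h\longmapsto\Bigl(\sum_jh_j/s_j\Bigr)\Big/\Bigl(\sum_j1/s_j\Bigr)
\]
sends the ball $|h|\le4\eps$ into itself. Its derivative is $O(n^{10}\eps^2)$.
It has therefore a unique fixed point $h(w,\tilde w)$, which is holomorphic and
is real when $\tilde w=\bar w$. With this value of $h$, define
\[
 G=\sum_j\frac{\tilde w-\bar w_j}{s_j}-f(w)
  =-\sum_j\frac{(h-h_j)\cdot(h-h_j)}{(w-w_j)s_j}.
\]
Then $|G|\le54n\eps^2\ell_\omega^{-3}\le\eta/2$.

The real graph $(w,h(w,\bar w))$ lies in $B$, and $\nabla_h\Psi=0$ on it. On
this graph,
\[
 F=\partial_1\Psi-i\partial_2\Psi=\partial_1\varphi-i\partial_2\varphi,
 \qquad\text{where }\varphi(w)=\Psi(w,h(w,\bar w)).
\]
A zero of $F$ would give a critical point in $B$. The last assertion is
Lemma~\ref{lem:hess}.
\end{proof}

\begin{lem}\label{lem:flat}
Let $\omega\in A$.
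\begin{enumerate}
\item There is a continuum $K_\omega\subset\overline D(\omega,\tau_\omega)$,
joining $\omega$ to the boundary circle, on which $|f|\le\eta$.
\item We have $\log(1/\eta)\le Cn\log n$.
\item If $\ell_\omega<\delta/2$, then $D(\omega,4\ell_\omega)$ contains at least
$cL/\log n$ of the points $w_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $K_\omega$ be the component at $\omega$ of
$\{|f|\le\eta\}\cap\overline D(\omega,\tau_\omega)$. Suppose that it misses the
circle. Then it lies in a domain $V$, compactly contained in the disk, with
$|f|>\eta$ on $\partial V$. By the minimum principle, $f$ vanishes somewhere in
$V$. Since $|G|<|f|$ on $\partial V$, the maps $F$ and $f$ have the same positive
Brouwer degree on $V$. So $F$ has a zero, contrary to Lemma~\ref{lem:reduce}.

(ii) The capacity of $K_\omega$ is at least $\tau_\omega/4$, and $P'/n$ is
monic. Hence
\[
 n(\tau_\omega/4)^{n-1}\le\max_{K_\omega}|P'|\le\eta\,(n+1)^n .
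\]

(iii) Write $\ell=\ell_\omega$. Let $w_1,\ldots,w_N$ be the points in
$D(\omega,4\ell)$, numbered so that $|w_1-\omega|=\ell$. The function
\[
 g(w)=\ell f(w)\prod_{j=1}^N\frac{w-w_j}{\ell}
\]
is holomorphic and bounded by $n6^N$ on $\overline D(\omega,2\ell)$. On
$K_\omega$ it is bounded by $\eta6^N$. By Beurling's projection theorem, the
harmonic measure of $K_\omega$ in this disk, seen from $w_1$, is at least an
absolute constant $\theta>0$. The two-constants theorem and \eqref{eq:sep} give
\[
 n^{-4N}\le|g(w_1)|\le n6^N\eta^\theta.
\]
Since $\log(1/\eta)\ge L$, the assertion follows.
\end{proof}

\subsection{A Jensen inequality on circles}

Put $u=\log^+(|f|/\eta)$. The measure $(2\pi)^{-1}\Delta u$ is a positive measure
$\lambda$ carried by $\{|f|=\eta\}$, minus a unit mass at each pole of $f$.

\begin{lem}\label{lem:jensen}
For every $\omega\in A$, we have $\lambda(D(\omega,\tau_\omega))\le C\log n$.
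\end{lem}

\begin{proof}
Substitute $w=\omega+\tau_\omega v$ and
$\tilde w=\bar\omega+\tau_\omega\tilde v$, and divide $f,G,F$ by $\eta$. We keep
the same letters. Now $|G|\le1/2$ for $|v|,|\tilde v|\le5$. At each point, one of
the four first partial derivatives of $\operatorname{Re}F$ and
$\operatorname{Im}F$ has modulus at least $n^{-28}$. By
Lemma~\ref{lem:flat}(ii), $|f|+|G|\le e^{n^2}$ on the bidisk. Write $m_t$ for
the mean over the circle $|v|=t$.

\step{Step 1. The function $F$ is rarely small.}
Let $\chi(s)$, $-2\le s\le2$, be the restriction of $\operatorname{Re}F$ or
$\operatorname{Im}F$ to a horizontal or vertical segment across the square
$[-2,2]^2$. It extends holomorphically to $|s|\le3$, with modulus at most
$e^{n^2}$.

If $|\chi'|\ge n^{-28}$ somewhere on $[-2,2]$, then Jensen's formula shows that
$\chi'$ has at most $Cn^2$ zeros there. Between these zeros $\chi$ is monotone.
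So in all cases the set where $|\chi|<\rho$ and $|\chi'|\ge n^{-28}$ has length
at most $Cn^{30}\rho$. By Fubini's theorem, the set $\{|v|\le2:|F|<\rho\}$ has
area at most $Cn^{30}\rho$.

It follows that the integral of $\log^+(1/|F|)$ over $|v|\le2$ is at most
$C\log n$. We may therefore fix $t\in[3/2,2]$ with
\begin{equation}\label{eq:rare}
 m_t\bigl(\log^+(1/|F|)\bigr)\le C\log n.
\end{equation}

\step{Step 2. Continuation from the circle.}
The function $H(v)=f(v)+G(v,t^2/v)$ is holomorphic near the annulus
$1\le|v|\le t$, and equals $F$ on $|v|=t$. Since $F$ has no zero in the disk,
$H$ has winding number zero on this circle. The mean $m_r(\log|H|)$ is a convex
function of $\log r$, and its derivative at $r=t$ is that winding number. Hence
\[
 m_t(\log|F|)=m_t(\log|H|)\le m_1(\log|H|)\le m_1(\log^+|f|)+\log2.
\]
On the other hand, $\log|F|\ge\log^+|f|-\log2-\log^+(1/|F|)$. With
\eqref{eq:rare}, this gives
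\[
 m_t(\log^+|f|)-m_1(\log^+|f|)\le C\log n.
\]
By Jensen's formula, the left side is at least
$\lambda(D(\omega,\tau_\omega))\log t$.
\end{proof}

\subsection{The global count}

\begin{prop}\label{prop:near}
If $P'$ has a zero in $|w|\le1-3\delta$, then $k\le Cn\delta^2\log^4n$.
\end{prop}

\begin{proof}
\step{Step 1. The total mass of $\lambda$.}
Cover $A$ by disks $D(\omega,\tau_\omega)$, $\omega\in A$, such that the
concentric disks of one fifth the radius are disjoint. At most $C\delta^{-2}$ of
the centres have $\ell_\omega=\delta/2$.

The values $\ell_\omega$ fall into $O(\log n)$ dyadic ranges. By disjointness, a
given $w_j$ belongs to $D(\omega,4\ell_\omega)$ for only $O(1)$ centres in each
range. Lemma~\ref{lem:flat}(iii) therefore shows that at most $Cn\log^2n/L$
centres have $\ell_\omega<\delta/2$. By Lemma~\ref{lem:jensen} and
\eqref{eq:thin},
\begin{equation}\label{eq:mass}
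 \lambda(D)=\lambda(A)\le C\Bigl(\delta^{-2}+\frac{n\log^2n}{L}\Bigr)\log n
 \le Cn\delta^4\log^3n.
\end{equation}

\step{Step 2. The Poisson--Jensen formula.}
Let $P'(\omega)=0$ and $|\omega|\le1-3\delta$. By \eqref{eq:sep}, $\omega$ is not
a multiple zero of $P$. Thus $f(\omega)=0$ and $\omega\in A$. The continuum
$K_\omega$ lies in $D(0,1-2\delta)$, and $u=0$ on it. Let $\mathcal G$ be the
Green function of $D$. Since $u\ge0$ on $\partial D$, the Poisson--Jensen formula
gives
\begin{equation}\label{eq:PJ}
 \sum_{w_j\in D}\mathcal G(w,w_j)\le\int_D\mathcal G(w,\xi)\dd\lambda(\xi),
 \qquad w\in K_\omega.
\end{equation}
The explicit formula for $\mathcal G$ shows that
$\mathcal G(w,\xi)\le\log(2/|w-\xi|)$, and that $\mathcal G\ge c\delta^2$ when
both arguments lie in $D(0,1-2\delta)$. So the left side of \eqref{eq:PJ} is at
least $ck\delta^2$.

Now choose $w\in K_\omega$ at random, so that $|w-\omega|$ is uniformly
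distributed on $[0,\tau_\omega]$. For every $\xi\in D$,
\[
 \mathbb E\,\mathcal G(w,\xi)\le\frac1{\tau_\omega}\int_0^{\tau_\omega}
 \log\frac2{\bigl|s-|\xi-\omega|\bigr|}\dd s\le C\log n.
\]
Averaging \eqref{eq:PJ} gives $k\delta^2\le C\lambda(D)\log n$. The proposition
follows from \eqref{eq:mass}.
\end{proof}

\section{Counterexamples in dimension three}\label{sec:examples}

We use cylindrical coordinates $(\rho,\theta,t)$ in $\R^3$. In both examples,
the prescribed zero $a$ lies on the axis at height $H$.

\subsection{Four zeros}

\begin{prop}\label{prop:four}
We have $K_\infty(4,3)>1$.
\end{prop}

\begin{proof}
Take the cube roots of unity in the plane $t=0$, and let $H=13/10$. The four
zeros lie on a sphere of radius $(1+H^2)/(2H)=269/260<21/20$. It suffices to show
that every critical point has $t<1/4$, since its distance from $a$ then exceeds
$21/20$.

With $S=1+\rho^2+t^2$, we have $2\Psi=\log X+\log Y$, where
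\[
 X=S^3-3\rho^2S-2\rho^3\cos3\theta,\qquad Y=\rho^2+(H-t)^2.
\]
On the axis, $\partial_t\Psi=0$ becomes $4t^2-3Ht+1=0$. This has no real
solution, because $9H^2<16$.

Off the axis, $\partial_\theta\Psi=0$ forces $\cos3\theta=\pm1$. Allowing $\rho$
to be negative, we may take $\cos3\theta=1$. The equations
$\partial_t\Psi=\partial_\rho\Psi=0$ then read
\[
 \frac{H-t}Y=\frac{3t(S+\rho)(S-\rho)}X,\qquad
 \frac1Y=\frac{3(S+\rho)(1+\rho-S)}X.
\]
They imply $t=H(1+\rho-S)$, that is,
\[
 \frac tH+t^2=\rho-\rho^2\le\frac14.
\]
For $t\ge1/4$, the left side is at least $5/26+1/16>1/4$.
\end{proof}

\subsection{Large degrees}

\begin{prop}\label{prop:rings}
For all large $n$, we have $K_\infty(n,3)\ge1+1/(5n)$.
\end{prop}

\begin{proof}
Put
\[
 m=n-1,\qquad s=m^{-3/4},\qquad b=\sqrt{1-s^2},\qquad H=\sqrt{3.9/m}.
\]
On the circles $\rho=b$, $t=\pm s$, place regular polygons with
$N_+=\lceil m/2\rceil$ and $N_-=\lfloor m/2\rfloor$ vertices, each having a
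vertex at $\theta=0$. Together with $a$, these are $n$ points of the closed unit
ball. Let $x$ be a critical point; then $|x|\le1$. All error terms below are
uniform in $x$.

Fix one polygon, and omit the sign from the notation. Let $r$ and $r'$ be the
least and greatest distances from $x$ to its circle, and put
\[
 \alpha=\frac{r'+r}2\ge b,\qquad q=\frac{r'-r}{r'+r}=\frac{b\rho}{\alpha^2},
 \qquad Q=\operatorname{Re}\frac{1+q^Ne^{iN\theta}}{1-q^Ne^{iN\theta}}.
\]
The distance from $x$ to the vertex with angle $\theta_j$ is
$\alpha|1-qe^{i(\theta-\theta_j)}|$. The polygon therefore contributes
$N\log\alpha+\log|1-q^Ne^{iN\theta}|$ to $\Psi$. For $\rho>0$, the gradient of
this contribution in the variables $(\rho,t)$ is
\begin{equation}\label{eq:ring}
 N\nabla\log\alpha-\frac N2(Q-1)\nabla\log q
 =\frac N2\Bigl(\frac{e_\rho}\rho-Q\nabla\log q\Bigr).
\end{equation}
On the circle itself, away from the vertices, $Q\nabla\log q$ is read as $0$ by
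continuity.

\step{Step 1. The axis.}
If $\rho=0$, then $-s\le t<H$, because $x\in\conv Z$ and $x\ne a$. We have
\[
 \partial_t\Psi\le\frac{m(t+s)}{b^2}-\frac1{H-t}<0,
\]
since $m(t+s)(H-t)\le m(H+s)^2/4=0.975+o(1)$. Thus $\rho>0$.

\step{Step 2. Points away from the circles.}
Suppose that $r_+,r_-\ge m^{-9/10}$. For each polygon, $q\le1-r/2$, so $q^{N-2}$
is smaller than any fixed negative power of $m$. Moreover, $q\le2\rho$,
$|\nabla q|\le4$ and $|Q-1|\le3q^N$. The function $\alpha$ is even and convex in
$\rho$, so $\partial_\rho\alpha\ge0$. By the left side of \eqref{eq:ring}, each
polygon contributes at least $-12N\rho q^{N-2}=-o(\rho)$ to $\partial_\rho\Psi$.
The zero $a$ contributes $\rho/|x-a|^2\ge\rho/4$. Hence $\partial_\rho\Psi>0$, a
contradiction.

\step{Step 3. Points near a circle.}
Suppose that $r_+<m^{-9/10}$; the lower circle is treated in the same way. For
both polygons $r\to0$ and $r'\to2$, so
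\[
 -\log q=(1+o(1))r,\qquad-\nabla\log q=\nabla r+o(1).
\]
Since $r_+=o(s)$, we have $\nabla r_-=e_t+o(1)$ and $Q_-=1+o(1)$. The zero $a$
contributes $O(1)$ to the gradient. By \eqref{eq:ring}, the critical point
equation becomes
\[
 Q_+\bigl(\nabla r_++o(1)\bigr)=-(2e_\rho+e_t)+o(1).
\]
Hence $r_+>0$, $Q_+=\sqrt5+o(1)$ and $b-\rho=(2/\sqrt5+o(1))r_+$. On the other
hand,
\[
 Q_+\le\frac{1+q_+^{N_+}}{1-q_+^{N_+}}=\coth\Bigl((1+o(1))\frac{mr_+}4\Bigr).
\]
Since $\operatorname{artanh}(1/\sqrt5)=\log\frac{1+\sqrt5}2<0.482$, we obtain
\[
 b-\rho\le\frac{(8/\sqrt5)\cdot0.482+o(1)}m\le\frac{1.73}m.
\]
Finally, $|t|\le2s=o(H)$ and $s^2=o(1/m)$. Therefore
\[
 |x-a|^2=\rho^2+(H-t)^2\ge1+\frac{3.9-3.46-o(1)}m>\Bigl(1+\frac1{5n}\Bigr)^2.
\]
As $\sigma_\infty(Z)\le1$, the proposition follows.
\end{proof}

\section{Completion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
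If $k=0$, then (i) holds. If $\eps=0$, then $Z$ lies in a plane through $0$, and
(ii) holds. If $L<\delta^{-4}$, then Proposition~\ref{prop:count} and
$n^{-1/d}=\delta^8$ give $k\le Cn\delta^3$, so (i) holds. In the remaining case
\eqref{eq:thin} is satisfied, and Proposition~\ref{prop:near} shows that (i)
holds whenever (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Critical points lie in $\conv Z$, so they are unchanged when $\R^3$ is embedded
in $\R^d$. The lower bounds therefore follow from Propositions~\ref{prop:four}
and \ref{prop:rings}. The middle inequality in \eqref{eq:main} follows from
$\sigma_2\le\sigma_\infty$.

For the upper bound, we may assume that the prescribed zero is $0$, that its
distance from the critical set is $1$, and that $\sigma=\sigma_2(Z)<1$. It is
enough to prove that
\begin{equation}\label{eq:goal}
 \sigma\ge1-C\delta\log^6n.
\end{equation}
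Let $g$ be the centroid of $Z$. Every zero, including $0$, lies within $\sqrt n$
of $g$. So $Z$ is normalized, and Theorem~\ref{thm:rigid} applies.

Projection does not increase the variance. In case (ii), Theorem~\ref{thm:planar}
therefore gives $\sigma\ge1-3\delta$. From now on we assume (i), that is,
$k\le Cn\delta^2\log^4n$.

\step{Step 1. The centroid satisfies $|g|\le C\log n$.}
Suppose that $|g|\ge4$. Call a zero far if $|z_j-g|\le|g|/2$. By Chebyshev's
inequality, at most $4n/|g|^2\le n/4$ zeros are near. Put $e=-g/|g|$. For
$|x|\le1/2$, each far zero satisfies $e\cdot(x-z_j)\ge|g|/4$ and
$|x-z_j|\le2|g|$. Thus $e\cdot E(x)\ge cn/|g|$. Lemma~\ref{lem:field} with
$t=1/4$ gives $n/|g|\le Cn\log n/|g|^2$, as required.

\step{Step 2. The far field at $0$ is small.}
Now call a zero far if $|z_j|\ge1-2\delta$. By \eqref{eq:hess},
$|E(x)-E(0)|\le4n|x|$ for $|x|\le2\delta$. Apply Lemma~\ref{lem:field} with
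$t=\delta$ and with $e$ in the direction of $E(0)$. This gives
\[
 |E(0)|\le8n\delta+\frac{Ck\log n}\delta\le Cn\delta\log^5n.
\]

\step{Step 3. The variance is large.}
Since $E(0)=-\sum_{\mathrm{far}}z_j/|z_j|^2$ and $\sum_j|z_j-g|\le n\sigma$, we
have
\begin{equation}\label{eq:converse}
 n-k=\sum_{\mathrm{far}}\frac{(z_j-g)\cdot z_j}{|z_j|^2}-g\cdot E(0)
 \le\frac{n\sigma}{1-2\delta}+Cn\delta\log^6n.
\end{equation}
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hull}]
We may assume that the given point is $0$, that its distance from the critical
set is $1$, and that $Z\subset\overline B(g,R)$ with $R=\sigma_\infty(Z)<1$. Then
$|z_j|\le2$, so $Z$ is normalized. Also $g\ne0$, since $\conv Z$ contains a
critical point. It suffices to show that $\gamma=1-2\delta-R$ is at most
$C\delta\log^3n$. In case (ii) of Theorem~\ref{thm:rigid}, this follows from the
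second part of Theorem~\ref{thm:planar}.

Assume (i) and $\gamma>0$. Put $e=-g/|g|$. Every zero satisfies
\[
 |z_j|^2\le R^2-|g|^2-2|g|\,e\cdot z_j.
\]
Since $0\in\conv Z$, some zero $a$ has $e\cdot a\ge0$, and then $|a|\le R$. Call
a zero far if $|z_j|\ge1-2\delta$. For such a zero,
\[
 -e\cdot z_j\ge\frac{(1-2\delta)^2-R^2+|g|^2}{2|g|}
 \ge\sqrt{(1-2\delta)^2-R^2}\ge\gamma.
\]
If $|x-a|\le\gamma/2$, it follows that $e\cdot(x-z_j)\ge\gamma/2$, while
$|x-z_j|\le3$. Lemma~\ref{lem:field} with $t=\gamma/4$ gives
\[
 \frac{(n-k)\gamma}{18}\le\frac{Ck\log n}\gamma.
\]
Hence $\gamma^2\le C\delta^2\log^5n$.
\end{proof}

\begin{rem}
Let $1<p<2$. Given the planar inequality for $\sigma_p$, which \cite{An26}
attributes to Zhang, the proof above yields $K_p(n,d)\le1+n^{-1/(9d)}$ for
$n\ge n_0(d,p)$. One takes for $g$ a centre that attains $\sigma_p$. Step~1 then
gives $|g|^{p-1}\le C\log n$, and only the power of the logarithm in
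\eqref{eq:goal} changes. For $p=1$, Step~1 gives no information.
\end{rem}

\end{document}
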